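\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}
\title{Thouless-Anderson-Palmer equation and its stability condition\\
for the Hopfield model with $p$-body interaction at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Thouless-Anderson-Palmer (TAP) equation of a stochastic analog Hopfield network with 3-body interaction was obtained heuristically by Ichiki and Shiino, for a single replica symmetric state. We prove the TAP equation for $p$-body Hebbian interaction with any $p\ge3$ and $\alpha N^{p-1}$ patterns, at every positive temperature and every loading rate. It holds for the time averages of the Langevin dynamics over most long time windows, uniformly in the initial state, which may depend on the patterns. Retrieval, spurious, glassy and equilibrium states are thus covered alike. We also determine the time-averaged distribution of each neuron, and show that the TAP solutions visited by the network satisfy Plefka's stability inequality. The proof combines the fluctuation-dissipation theorem with a Wick rule for the Hessians of the Hebbian energy that holds for all configurations simultaneously.
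\end{abstract}
\maketitle

Associative memory networks are usually analyzed by the replica method \cite{AGS,MPV}, by the self-consistent signal-to-noise analysis (SCSNA) \cite{SF}, or through the Thouless-Anderson-Palmer (TAP) equation \cite{TAP}. The first two give order parameters averaged over the patterns. The TAP equation refers to one given network. It replaces the stochastic neurons by deterministic ones whose local field is corrected by the Onsager reaction term. For 2-body interaction Shiino and Yamana \cite{SY} extracted this term from the SCSNA.

Networks of $N$ neurons with $p$-body Hebbian interaction store of order $N^{p-1}$ patterns \cite{Abbott,Newman}. Ichiki and Shiino \cite{IS} found the TAP equation for analog neurons with $p=3$. Their derivation uses two cavities and the SCSNA, assumes Gaussian cavity fields, and concerns one state with a single condensed pattern. Later treatments of these networks by replica-type expansions \cite{Alb} and generating functionals \cite{Mimura,SK} are also nonrigorous. The theorems of Refs.~\cite{Newman,BN} concern energy barriers and the free energy of Ising networks. We know of no proof of a TAP equation for Hebbian couplings with $p\ge3$, even at high temperature.

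More is known for Ising spins with Gaussian couplings. There the TAP equation has been proved at high temperature \cite{Tal,Chat}, and at low temperature for the pure states of generic mixed $p$-spin models \cite{AJ,CT} and for generalized TAP states \cite{CPS}. These results describe states that dominate the Gibbs measure. A memory, however, is often metastable, and it is reached from a cue correlated with the couplings. The link between TAP solutions and the long-time Langevin dynamics \cite{SZ} was worked out by Biroli \cite{Biroli} for the spherical model, through a formal expansion.

The aim of this paper is to prove the TAP equation for analog networks with any $p\ge3$, with no restriction on temperature, load or initial state and no assumption of replica symmetry. Several ingredients are borrowed. Small entropy production at most times, and the fluctuation-dissipation theorem (FDT) that follows from it, appear in Refs.~\cite{CDK,Liu}. Covariances are written as integrated responses as in Ref.~\cite{HS}, and Stein's method was brought to TAP equations by Chatterjee \cite{Chat}. Contractions of a tensor with independent entries by fixed vectors are known to be jointly semicircular \cite{AG}, and Subag \cite{Subag} controlled Gaussian Hessians at all points by superexponential bounds. We need such a uniform statement for Hebbian couplings, jointly with arbitrary diagonal matrices, and prove it below.

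The network obeys
\begin{equation}
\rmd x_i=b_i\,\rmd t+\sqrt{2/\beta}\,\rmd w_i,\qquad b_i=-\phi'(x_i)+h_i(x),
\label{dyn}
\end{equation}
with independent Brownian motions $w_i$. The local field is $h=\nabla W$, where
\begin{align}
W(x)&=\sum_{i_1<\dots<i_p}J_{i_1\cdots i_p}x_{i_1}\cdots x_{i_p},\nonumber\\
J_{i_1\cdots i_p}&=N^{1-p}\sum_{\mu=1}^{M}\xi^\mu_{i_1}\cdots\xi^\mu_{i_p},
\end{align}
and $J=0$ when two indices coincide. The $M=\lfloor\alpha N^{p-1}\rfloor$ patterns consist of independent unbiased signs. The parameters $p\ge3$ and $\alpha,\beta>0$ are fixed. The potential $\phi$ is smooth, its derivatives grow at most polynomially, and for some $\gamma>p$ the ratio $\phi''(x)/|x|^{\gamma-2}$ stays between two positive constants for large $|x|$. Any polynomial of even degree above $p$ with positive leading coefficient qualifies.

We write $\langle v,v'\rangle=N^{-1}\sum_iv_iv'_i$ and $\|v\|^2=\langle v,v\rangle$. For a matrix, $\|X\|$ is the operator norm and $\tau(X)=N^{-1}\tr X$. Constants $c$ do not depend on $N$. We put $\zeta(q)=\alpha q^p/p!$.

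Let a bar denote the time average along one trajectory over a window $[t,t+T]$, and define
\begin{gather}
m=\overline{x},\qquad q=\|m\|^2,\qquad \hat q=\overline{\|x\|^2},\nonumber\\
\sigma^2=\zeta'(\hat q)-\zeta'(q),\qquad \Gamma=\beta\zeta''(q)(\hat q-q),\nonumber\\
y_i=h_i(m)-\Gamma m_i .
\label{defs}
\end{gather}
For real $y$ let $\pi_y$ be the probability density
\begin{equation}
\pi_y(x)\propto\exp\left[-\beta\phi(x)+\beta yx+\tfrac12\beta^2\sigma^2x^2\right].
\end{equation}
Its mean $F(y)$ is the transfer function. Fix a continuous $\psi$ with $|\psi(x)|\le c(1+x^2)$, and let $\Psi(y)=\int\psi\,\pi_y$. The density $\pi_y$ is a bounded perturbation of a uniformly log-concave one. It therefore satisfies a Poincar\'e inequality, uniformly in $y$ and in bounded $\sigma^2$. Hence $F'$ and $F''$ are bounded, and $\Psi$ is Lipschitz whenever $\psi$ is.

We call the window \emph{$\epsilon$-good} if
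\begin{gather}
\frac1N\sum_i\min\left\{1,\left|\overline{\psi(x_i)}-\Psi(y_i)\right|\right\}\le\epsilon,
\label{good1}\\
\zeta''(q)\,\frac1N\sum_iF'(y_i)^2\le1+\epsilon .
\label{good2}
\end{gather}
For $\psi(x)=x$ the first condition is the TAP equation $m_i=F(y_i)$, up to a small error at most sites. The second is the stability condition of Plefka's type \cite{Plefka}. We shall show that most windows are good. The precise statement is Eq.~(\ref{main}).

We begin with two properties of the couplings. For $\bv=(v^1,\dots,v^{p-2})$ define the matrix
\begin{equation}
K[\bv]_{ij}=\frac1{(p-2)!}\sum_{l_1,\dots,l_{p-2}}J_{ijl_1\cdots l_{p-2}}v^1_{l_1}\cdots v^{p-2}_{l_{p-2}},
\end{equation}
so that $K(x)=K[x,\dots,x]$ is the Hessian of $W$. The first property is that, with probability at least $1-e^{-N}$,
\begin{equation}
\|K[\bv]\|\le c\,\|v^1\|\cdots\|v^{p-2}\|\quad\text{for all }\bv,
\label{norm}
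\end{equation}
and the same holds for the couplings formed by the first $\mu$ patterns, for every $\mu\le M$.

To prove it, assign each site independently and uniformly to one of $p$ classes $I_1,\dots,I_p$. The event $i_1\in I_1,\dots,i_p\in I_p$ has probability $p^{-p}$ if the indices are distinct, and zero otherwise. So for $\|v^a\|=1$ one pattern contributes to $\sum J_{i_1\cdots i_p}v^1_{i_1}\cdots v^p_{i_p}$ the centered variable
\begin{equation}
Y=p^pN^{1-p/2}\,\E_I\prod_{a=1}^p\lambda_a,\quad
\lambda_a=\frac1{\sqrt N}\sum_{i\in I_a}\xi_iv^a_i .
\label{color}
\end{equation}
The $\lambda_a$ are sub-Gaussian and $|\lambda_a|\le\sqrt N$. Thus $\E Y^4\le cN^{4-2p}$ and $|Y|\le p^p\E_I|\lambda_1\lambda_2|$. By the Schwarz inequality, $\E e^{\pm c_0Y}\le1+cN^{2-p}$ for a small fixed $c_0$. Doob's inequality shows that the partial sums over patterns exceed $c'N$ in size with probability at most $2e^{(c-c_0c')N}$. Taking $c'$ large, and a $1/(2p)$-net of $(4p+1)^N$ points for each $v^a$, gives Eq.~(\ref{norm}).

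The second property is a Wick rule. Consider words $Q=D_0K_1D_1\cdots K_kD_k$, where the $D_a$ are diagonal with $\|D_a\|\le1$ and $K_a=K[\bv_a]$. Put
\begin{equation}
\Delta(\bv,\bv')=\frac{\alpha}{[(p-2)!]^2}\sum_{\varsigma}\prod_{j=1}^{p-2}\langle v^j,v'^{\,\varsigma(j)}\rangle ,
\end{equation}
the sum running over permutations. Write the letters of $Q$ around a circle. A noncrossing pairing of the $K_a$ by chords cuts the disc into faces. Give each chord the weight $\Delta_{ab}=\Delta(\bv_a,\bv_b)$, and each face the weight $\tau$ of the product of its diagonal matrices. Let $\NC(Q)$ be the sum, over such pairings, of the products of the weights. Then for fixed $k$ and $\Lambda$, almost surely,
\begin{equation}
\sup_Q|\tau(Q)-\NC(Q)|\to0\qquad(N\to\infty),
\label{wick}
\end{equation}
where the supremum is over all words whose vectors satisfy $N^{-1}\sum_i|v_i|^3\le\Lambda$. {\it Because of the supremum, the vectors and diagonal matrices may be read off a trajectory that depends on the patterns in any way.}

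By Eq.~(\ref{norm}) both $\tau(Q)$ and $\NC(Q)$ are Lipschitz in each vector and each diagonal matrix. Truncation reduces the claim to vectors with bounded entries, and a net reduces it to $e^{cN}$ words. It is therefore enough to show that, on the event (\ref{norm}), a fixed word deviates by a fixed amount with probability smaller than every exponential in $N$.

Add the patterns one at a time, stopping if Eq.~(\ref{norm}) fails. Let $Q_\mu$ be the word formed by the first $\mu$ patterns, and $\delta K_a$ the contribution of the next one. By the representation used in Eq.~(\ref{color}), $\delta K_a$ is an average of rank-one matrices, with trace norm at most $cN^{1-p/2}\E_I|\lambda_1\cdots\lambda_{p-2}|\le c$. The increment $Z_\mu=\tr\,Q_{\mu+1}-\tr\,Q_\mu$ is thus bounded. Its terms with $j$ factors $\delta K$ have conditional mean square $O(N^{-j(p-2)})$.

The terms with $j=1$ are better behaved. They have the form $\tr(\delta K_aX)$ with $\|X\|\le c$, so they are centered, with conditional variance at most $cN^{-p}\tr XX^{\sf T}\le cN^{1-p}$. Since $p\ge3$, the conditional mean $\E_\mu$ satisfies $\E_\mu Z_\mu^2\le cN^{1-p}$. For every real $\lambda$ it follows that
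\begin{equation}
\E\exp\Big[\lambda\sum_{\mu<M}(Z_\mu-\E_\mu Z_\mu)\Big]\le(1+c_\lambda N^{1-p})^M\le c'_\lambda .
\end{equation}
By Doob's inequality the martingale part of $\tau(Q_\mu)$ ever exceeds $\epsilon$ in size with probability at most $2c'_\lambda e^{-\lambda\epsilon N}$, and $\lambda>0$ is arbitrary.

In the drift of $\tau(Q_\mu)$, the terms with $j\ge3$ add up to $O(N^{1-p/2})$. For $j=2$ we have
\begin{equation}
\E_\mu\tr(\delta K_aX\delta K_bX')=\frac NM\left[\Delta_{ab}\tau(X)\tau(X')+O(N^{-1/2})\right].
\end{equation}
Indeed, the average vanishes unless the $p$ indices of $\delta K_b$ are a permutation of those of $\delta K_a$. The permutations that select diagonal entries of both $X$ and $X'$ give the main term. Every other one involves off-diagonal entries of $X$ or $X'$, and loses a factor $N^{-1/2}$ because $\sum_{ij}|X_{ij}|\le N^{3/2}\|X\|$.

Let $Q^{ab}$ and $\tilde Q^{ab}$ be the words on the two sides of the chord $ab$. We have shown that, for $k\ge1$ and uniformly in $\mu$,
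\begin{equation}
\tau(Q_\mu)=\frac1M\sum_{l<\mu}\sum_{a<b}\Delta_{ab}\,\tau(Q_l^{ab})\,\tau(\tilde Q_l^{ab})+o(1).
\end{equation}
Each pairing has $k/2$ chords, so $\sum_{a<b}\Delta_{ab}\NC(Q^{ab})\NC(\tilde Q^{ab})=\frac k2\NC(Q)$. Induction on $k$ gives $\tau(Q_\mu)=(\mu/M)^{k/2}\NC(Q)+o(1)$. With the Borel-Cantelli lemma this proves Eq.~(\ref{wick}).

From now on we fix patterns for which Eq.~(\ref{norm}) holds for large $N$ and Eq.~(\ref{wick}) holds for all $k$ and $\Lambda$. The symbols $\E$ and $\mathbb P$ refer to the noise only.

We next confine the dynamics. Let $L=\beta^{-1}\nabla^2+b\cdot\nabla$ be its generator. Since $\|h(x)\|\le c\|x\|^{p-1}$ and $\gamma>p$, we have for $1\le k\le N$
\begin{align}
L\|x\|^{2k}&\le k\|x\|^{2k-2}\left(c-c^{-1}\|x\|^\gamma\right),\nonumber\\
L\frac1N\sum_i\phi(x_i)&\le c-\frac1{cN}\sum_i|x_i|^{2\gamma-2}.
\label{lyap}
\end{align}
By Jensen's inequality these give differential inequalities with superlinear damping for $(\E\|x\|^{2k})^{1/k}$ and $\E N^{-1}\sum_i\phi(x_i)$. Hence for $t\ge1$ and every initial state
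\begin{equation}
\E\|x(t)\|^{2k}\le c^k,\qquad \E\frac1N\sum_i|x_i(t)|^\gamma\le c .
\label{mom}
\end{equation}
Equation (\ref{lyap}) also gives $L\|x\|^{2N}\le Nc^N$. The maximal inequality for supermartingales then yields a constant $\rho$ such that $\|x(t)\|\le\rho$ for all $1\le t\le N$, with probability $1-o(1)$.

We may therefore start in the ball $\|x\|\le\rho$ and multiply $W$ by a smooth function of $\|x\|/\rho$ that equals one for $\|x\|\le2\rho$ and vanishes for $\|x\|\ge3\rho$. The estimates above are unaffected, and we keep the letters $h$, $K(x)$ and $b$. Now $h$ and $K(x)$ are bounded and Lipschitz, and $\nabla b\le\kappa$ for a constant $\kappa$. The response matrix $R(t,s)=\partial x(t)/\partial x(s)$ obeys $\partial_tR=\nabla b(x(t))R$, so that $\|R(t,s)\|\le e^{\kappa(t-s)}$.

Let $\nu_t$ be the density of $x(t)$ and $\nu_{\rm eq}$ the Gibbs density. Put $V=b-\beta^{-1}\nabla\ln\nu_t$ and $\mathcal I(t)=\E\|V\|^2$. The relative entropy of $\nu_t$ with respect to $\nu_{\rm eq}$ decreases at the rate $\beta N\mathcal I(t)$. We use two standard consequences of $\nabla b\le\kappa$ \cite{BGL}. The entropy at $t=1$ is at most $c(\kappa,\beta)\int|x(0)-x|^2\nu_{\rm eq}(x)\rmd x$, and $\mathcal I(t+s)\le e^{2\kappa s}\mathcal I(t)$. The first of these bounds is $O(N)$, whence $\int_1^\infty\mathcal I\,\rmd t\le c$.

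Suppose the starting time of the window ranges over $[0,S]$, with $N,S\to\infty$. By the Markov property we may cut $[0,S]$ into blocks of length $\ell=\min(\sqrt S,\ln\ln N)$ and treat each block from an arbitrary deterministic initial state. All but a vanishing fraction of the times in a block satisfy $\mathcal I\le\ell^{-1/2}$. It thus suffices to consider an arbitrary sequence of initial states in the ball and of such times $t_N\in[1,\ell]$, and we are free to pass to subsequences. We move the time origin to $t_N$ and write $\nu$ for the law of $x(0)$. Then $\mathcal I(t)=o(1)$ on bounded time intervals. Below, $o(1)$ refers to $N\to\infty$ at fixed times.

We now derive the FDT. A field is a map $A:\mathbb R^N\to\mathbb R^N$, for example $x$ itself, $h$, or $\psi(x)$ taken componentwise. At fixed $N$ all fields used below are smooth with polynomially bounded derivatives. This class is preserved by the transition semigroup $P_t$ \cite{Cerrai}, which justifies the integrations by parts. We call $A$ \emph{regular} if $\|A(0)\|$ and its Lipschitz constant are bounded in $N$. Then $P_tA$ is regular too, since $\nabla P_tA(x)$ is the mean of $\nabla A(x(t))R(t,0)$ given $x(0)=x$. Define
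\begin{equation}
(A,B)=\nu[\langle A,B\rangle],\quad
\cE(A,B)=\beta^{-1}\nu[\tau(\nabla A\nabla B^{\sf T})],
\end{equation}
with $\|A\|_\nu^2=(A,A)$ and $\cE(A)=\cE(A,A)$. Integration by parts gives, for regular $A$ and bounded $\|B\|_\nu$,
\begin{equation}
(LA,B)+\cE(A,B)=((\nabla A)V,B)=o(1).
\label{ibp}
\end{equation}
Applying this to $P_sA$ and integrating, we obtain
\begin{equation}
(A-P_tA,B)=\int_0^t\cE(P_sA,B)\,\rmd s+o(1).
\label{fdt}
\end{equation}
The same holds with $\nu$ replaced by the law at any later fixed time.

For regular $A$ and $B$ there are two further consequences. Differentiating $(P_sA,P_{t-s}B)$ in $s$ shows that
\begin{equation}
(P_tA,B)=(A,P_tB)+o(1).
\label{sym}
\end{equation}
Also $\E\langle A,B\rangle(x(t))=(A,B)+o(1)$, because the time derivative of the left side is $\E[V\cdot\nabla\langle A,B\rangle]=o(1)$.

By Eq.~(\ref{fdt}) we may assume that $(P_tA,A)$ converges locally uniformly to a function $C_A(t)$. This function is bounded, and $C_A(t+s)=\lim(P_tA,P_sA)$ is a positive semidefinite kernel. By Widder's theorem \cite{Widder} such a function is the Laplace transform of a finite positive measure on $[0,\infty)$. We write $C=C_x$ and $r=-\beta C'$. Both are nonnegative and nonincreasing.

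Let a prime denote a second copy of the process, with the same $x(0)$ and independent noise. We claim that, in probability,
\begin{gather}
\langle x(t),x(s)\rangle\to C(t-s),\quad \tau(R(t,s))\to r(t-s),\nonumber\\
\langle x(t),x'(s)\rangle\to C(t+s),\nonumber\\
\tau(R(t,0)R'(s,0)^{\sf T})\to r(t+s),
\label{lim}
\end{gather}
with $t\ge s$ in the first line. The paths, followed from the deterministic initial state, are Lipschitz functions of the Brownian motions with constant $e^{O(\ell)}$. By the Gaussian Poincar\'e inequality, every overlap $\langle A(x(t)),B(x(s))\rangle$ of regular fields has variance at most $e^{O(\ell)}/N\to0$. The same holds with two copies.

For the traces, replace $\phi''$ in the equation for $R$ by a smooth truncation that agrees with it on $[-\Lambda,\Lambda]$. By Duhamel's formula and Eq.~(\ref{mom}), the change of $R$ has mean trace norm $N\,O(\Lambda^{-2})$. The truncated $R$ is a Lipschitz function of the path in the Frobenius norm, so the normalized traces concentrate as well. Their means follow from Eq.~(\ref{fdt}) with $A=x$, taking $B=x$ at time $s$, or $B=P_sx$ at time zero. We may differentiate the limit in $t$, because Eq.~(\ref{mom}) makes these means equicontinuous. This proves Eq.~(\ref{lim}). It also shows that $r(0)=1$, so that $r$, being a Laplace transform, is strictly positive.

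Next expand $R(t,s)$ as a time-ordered series in $K(x(\cdot))$. Between successive Hessians stand the diagonal matrices $\exp[-\int\phi''(x_i)]$, which are bounded because $\phi''$ is bounded below. The series and the corresponding sums over pairings converge uniformly. By Eq.~(\ref{mom}) the Wick rule applies to each term. Let $D$ be bounded and diagonal, and let the vectors in $\bv$ satisfy bounds of the form (\ref{mom}). Both may depend on the path. Sorting the pairings by the time $s$ of the partner of $K[\bv]$, we find
\begin{multline}
\tau(DK[\bv]R(t,0))=\frac{\alpha}{(p-2)!}\int_0^t\prod_{j=1}^{p-2}\langle v^j,x(s)\rangle\\
\times r(t-s)\,\tau(DR(s,0))\,\rmd s+o(1),
\label{dyson}
\end{multline}
in probability and hence, by Eq.~(\ref{mom}), in the mean.

We now separate fast from slow motion. By Eq.~(\ref{mom}) and the boundedness of $\|y\|$, it is enough to prove Eq.~(\ref{good1}) for smooth $\psi$ of compact support. Fix an integer $n\ge2$ and a window length $T\ge n$, and put $T_1=T/n$. Define
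\begin{gather}
\eta^2=\frac1n+\sum_{A\in\{x,h,\psi(x)\}}\left[C_A(T_1)-C_A(4T)\right],\nonumber\\
\Pi=\frac1T\int_0^TP_t\,\rmd t .
\end{gather}
A small $\eta$ means that the correlation functions have a plateau around the scale $T$. We write $a\approx a'$ if $\limsup_N|a-a'|$ is bounded by a function of $\eta$ that vanishes as $\eta\to0$ and does not otherwise depend on $n$, $T$ or the chosen sequence. The constants in $O(\cdot)$ are likewise independent of these, and we omit added terms $o(1)$.

For each of the three fields $A$ we have
\begin{gather}
\|P_tA-\Pi A\|_\nu^2\approx0\qquad(T_1\le t\le2T_1),\nonumber\\
\E\|\Pi A(x(t))-\Pi A(x(0))\|^2\approx0\qquad(t\le T),\nonumber\\
\E\|\overline A-\Pi A(x(0))\|^2\approx0 .
\label{plat}
\end{gather}
Indeed, each square expands into a combination of values $C_A(s)$, $s\le3T$, with total weight zero and with weight $O(1/n)$ on $s<T_1$.

By the last line we may redefine $m=\Pi x$, $q=\lim\|m\|^2_\nu$ and $\hat q=C(0)$, with $\sigma^2$, $\Gamma$ and $y$ as in Eq.~(\ref{defs}). This is harmless because overlaps concentrate, $h$ is Lipschitz, and $\Psi$ and $F'$ are continuous in $(y,\sigma^2)$. Note that $C(t)\approx q$ for $T_1\le t\le4T$, and that $\|m\|\le2\rho$ with probability $1-o(1)$.

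Equation (\ref{fdt}) with $B=\int_0^tP_sA\,\rmd s$ gives $\cE(B)=O(t)$ whenever $\|A\|_\nu=O(1)$. In particular $\cE(\Pi A)=O(1/T)$. We call a regular field $g$ \emph{slow} if $\|g\|_\nu=O(1)$ and $\cE(g)=O(1/T)$. Smooth Lipschitz functions of slow fields are slow.

Suppose that $\|B\|_\nu=O(1)$ and $\nabla B=X+X'$, with $\nu[\tau(X'X'^{\sf T})]=O(1/T)$. By the Schwarz inequality $X'$ contributes $O(\sqrt{t/T})$ to Eq.~(\ref{fdt}). Thus, uniformly in $t\le2T_1$,
\begin{equation}
(A-P_tA,B)\approx\frac1\beta\int_0^t\E\,\tau\!\left(\nabla A(x(s))R(s,0)X^{\sf T}\right)\rmd s .
\label{key}
\end{equation}
Taking $X=0$ and using Eq.~(\ref{plat}), we get for slow $g$ and the three fields $A$
\begin{equation}
(P_tA,g)\approx(A,g)\approx(\Pi A,g).
\label{slow}
\end{equation}

The first contribution to the Onsager term is the reaction of the network to a single neuron. Let $B_i=f(x_i,g_i)$, where $g$ stands for finitely many slow fields and $f$ is bounded with bounded first derivatives. Then $X$ is the diagonal matrix $D$ with entries $\partial_xf$. Put $a(t)=\beta^{-1}\int_0^t\E\,\tau(DR(s,0))\rmd s$. Equation (\ref{key}) with $A=x$ shows that $a(t)=O(1)$ for $t\le2T_1$, and that $a(t)\approx(x-m,B)$ for $T_1\le t\le2T_1$.

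Now take $A=h$ and apply Eq.~(\ref{dyson}) to $\nabla h=K(x(s))$. This gives
\begin{align}
(h-\Pi h,B)&\approx\int_0^{2T_1}\zeta''(C(s))\,r(s)\,a(2T_1-s)\,\rmd s\nonumber\\
&\approx\beta\sigma^2(x-m,B).
\label{react}
\end{align}
The last step holds because $\zeta''(C)r=-\beta\frac{\rmd}{\rmd s}\zeta'(C)$ is nonnegative, with integral $\approx\beta\sigma^2$ over $[0,T_1]$ and $\approx0$ over $[T_1,2T_1]$.

Define the slow field $z=\Pi h-\beta\sigma^2m$, which plays the role of the cavity field. Equation (\ref{react}) says that $(h,B)\approx(z+\beta\sigma^2x,B)$. On the other hand, Eq.~(\ref{ibp}) with $A=x$ reads $(b,B)+\beta^{-1}\nu[\tau(\nabla B)]=o(1)$, and $X'$ contributes only $O(T^{-1/2})$ to this trace. Therefore
\begin{equation}
\nu\Big[\frac1N\sum_i\Big\{\frac{\partial_xf}\beta+\big(z_i+\beta\sigma^2x_i-\phi'(x_i)\big)f\Big\}\Big]\approx0 .
\label{stein0}
\end{equation}

For a smooth $\varphi(x,y)$ of compact support, let $\Phi(y)=\int\varphi(x,y)\pi_y(x)\rmd x$ and
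\begin{equation}
f_\varphi(x,y)=\frac{\beta}{\pi_y(x)}\int_{-\infty}^x[\varphi(x',y)-\Phi(y)]\,\pi_y(x')\,\rmd x' .
\end{equation}
This function solves $\beta^{-1}\partial_xf+(y+\beta\sigma^2x-\phi')f=\varphi-\Phi$. Since $-\ln\pi_y$ is convex for large $|x|$, we have $f_\varphi=O(1/|\phi'|)$ there, and $f_\varphi$ is bounded with bounded first derivatives. Inserting $f=f_\varphi(x_i,z_i)g_i$ in Eq.~(\ref{stein0}) yields
\begin{equation}
(\varphi(x,z)-\Phi(z),g)\approx0
\label{stein}
\end{equation}
for every bounded slow $g$. As $\|x\|_\nu$ and $\|z\|_\nu$ are $O(1)$, this extends by approximation to continuous $\varphi$ of at most linear growth.

Choose $\varphi=\psi$ and $g=\tanh[\Pi\psi-\Psi(z)]$, and use Eq.~(\ref{slow}). Since $|u|\le c(u\tanh u+\sqrt{u\tanh u})$, we obtain
\begin{equation}
\nu\Big[\frac1N\sum_i|(\Pi\psi)_i-\Psi(z_i)|\Big]\approx0 .
\label{pre}
\end{equation}
The same argument with $\varphi=x$ shows that $m-F(z)$ is small in this sense. This is the pre-TAP equation of Ref.~\cite{IS}.

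It remains to express $\Pi h$ through $m$. The difference $\Pi h-h(m)$ is due to correlations between neurons, and is the term for which two cavities were introduced in Ref.~\cite{IS}. Let $h[\bv,v]=K[\bv]v/(p-1)$ be the symmetric multilinear form of $h$. For a bounded slow $g$, telescoping and the symmetry of $J$ give
\begin{gather}
(h(x)-h(m),g)=\sum_{k=1}^{p-1}(x-m,B^k)+o(1),\nonumber\\
B^k=h[x^{(k-1)},m^{(p-1-k)},g],
\end{gather}
where $v^{(j)}$ denotes $j$ copies of $v$. By Eq.~(\ref{norm}), the parts of $\nabla B^k$ that contain $\nabla m$ or $\nabla g$ can be put into $X'$. This leaves $X=0$ for $k=1$, and otherwise
\begin{equation}
X=\frac{k-1}{p-1}K[x^{(k-2)},m^{(p-1-k)},g].
\end{equation}

We apply Eqs.~(\ref{key}) and (\ref{dyson}) with $A=x$ and $t=2T_1$. By concentration and Eq.~(\ref{slow}), the overlaps of $x(s)$ with $x(0)$, $m$ and $g$ may be replaced by $C(s)$, $q$ and $(m,g)$. The errors are uniform in $s$ and multiply $r$, whose total integral is at most $\beta\hat q$. Hence
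\begin{align}
(x-m,B^k)&\approx\frac{\alpha(k-1)}{\beta(p-1)!}\,q^{p-1-k}(m,g)\nonumber\\
&\quad\times\iint_{s+s'\le2T_1}C(s)^{k-2}r(s)r(s')\,\rmd s\,\rmd s'\nonumber\\
&\approx\frac{\alpha\beta(\hat q-q)}{(p-1)!}\,q^{p-1-k}(\hat q^{k-1}-q^{k-1})(m,g),
\end{align}
since the triangle of integration lies between the squares $[0,T_1]^2$ and $[0,2T_1]^2$. Summing over $k$ and using Eq.~(\ref{slow}), we find
\begin{equation}
(\Pi h-h(m),g)\approx(\beta\sigma^2-\Gamma)(m,g),
\label{two}
\end{equation}
that is, $(z-y,g)\approx0$. The field $y$ is slow. The choice $g=\tanh(z-y)$ therefore shows that $z-y$ is small in the sense of Eq.~(\ref{pre}). With Eqs.~(\ref{pre}) and (\ref{plat}), this proves that the probability of violating Eq.~(\ref{good1}) is $\approx0$.

We turn to the stability condition. In the series for $R(t,s)$, sum over noncrossing pairings with chord weights $\zeta''(C)$, leaving the outermost face untraced. This defines a diagonal matrix $G(t,s)$ with nonnegative entries. By Eqs.~(\ref{wick}) and (\ref{lim}), $\tau(D(R-G))=o(1)$ uniformly in bounded diagonal $D$. So $G_{ii}$ and $R_{ii}$ agree in mean square over the sites.

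Apply the Wick rule to $\tau(R(t,0)R'(t',0)^{\sf T})$. Pairings in which no chord joins the two copies contribute $\tau(G(t,0)G'(t',0))\ge0$. In any other pairing, single out the latest joining chord, with ends at the times $s$ and $s'$. On its later side the two copies are paired separately, and on its earlier side all pairings occur. By Eq.~(\ref{lim}),
\begin{multline}
r(t+t')+o(1)\ge\int_0^t\!\int_0^{t'}\zeta''(C(s+s'))\,r(s+s')\\
\times\E\,\tau(G(t,s)G'(t',s'))\,\rmd s'\rmd s .
\label{ladder}
\end{multline}

Let $d_s$ be the field formed by the diagonal of $\nabla P_sx$, and put $\chi_t=\int_0^tP_sd_{t-s}\,\rmd s$. The components of $\chi_t$ are the means of $\int_0^tR_{ii}(t,s)\rmd s$ given $x(0)$. Since $C$ and $r$ are nonincreasing and $r>0$, Eq.~(\ref{ladder}) implies $\zeta''(C(4T))(\chi_t,\chi_{t'})\le1+o(1)$ for $t,t'\le2T$.

Put $d=\int_0^{T_1}d_s\,\rmd s$. Because $G\ge0$, we have $\int_0^{T+T_1}\chi_t\,\rmd t\ge T\,\Pi d\ge0$ componentwise, up to errors of norm $o(1)$. Integrating over $t$ and $t'$ gives
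\begin{equation}
\zeta''(C(4T))\,\|\Pi d\|_\nu^2\le(1+1/n)^2+o(1).
\label{upper}
\end{equation}

To bound $\Pi d$ from below, take $g=F'(z)$, which is nonnegative, bounded and slow. The field $\Pi g$ has the same properties, and $\|\Pi g-g\|_\nu\approx0$ by the second line of Eq.~(\ref{plat}). The truncation of $\phi''$ used for Eq.~(\ref{lim}) approximates $d$ by regular fields, so Eq.~(\ref{sym}) gives $(\Pi d,g)=(d,\Pi g)+o(1)$. Let $\theta(x)=\Lambda\tanh(x/\Lambda)$, for which $0\le\theta'\le1$. Equation (\ref{key}) with $A=x$ and $B_i=\theta(x_i)(\Pi g)_i$ yields
\begin{align}
(d,\Pi g)+o(1)&\ge(d,\theta'(x)\Pi g)\nonumber\\
&\approx\beta\,(x-F(z),\theta(x)g).
\end{align}

By Eq.~(\ref{stein}) the last expression is $\approx$ the mean of $g_i$ times $\beta$ times the covariance of $x$ and $\theta(x)$ under $\pi_{z_i}$. As $\Lambda\to\infty$, $\beta$ times this covariance tends to $F'(z_i)=g_i$, boundedly and locally uniformly. Thus $\|g\|_\nu^2\le\|\Pi d\|_\nu\|g\|_\nu$ up to an error $\approx0$, and Eq.~(\ref{upper}) gives $\zeta''(q)\|g\|_\nu^2\le1$ up to such an error. Finally $\|g\|^2$ concentrates and $z$ is close to $y$. So the probability of violating Eq.~(\ref{good2}) is also $\approx0$.

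The last step is to show that plateaus are typical. Each $C_A$ is bounded and nonincreasing, so
\begin{equation}
\int_1^{T_*}\frac{\eta^2\,\rmd T}{T\ln T_*}\le\frac1n+\frac{c\ln4n}{\ln T_*},
\end{equation}
with $c$ independent of the sequence. The excluded lengths $T<n$ have weight $\ln n/\ln T_*$. Using Fatou's lemma, and letting $T_*\to\infty$ and then $n\to\infty$, we arrive at the result.

{\it Theorem. Let $p\ge3$, $\alpha>0$, $\beta>0$, and let $\phi$ and $\psi$ be as above. For almost every choice of the patterns and every $\epsilon>0$, the dynamics (\ref{dyn}) satisfies}
\begin{multline}
\lim_{T_*\to\infty}\ \limsup_{N,S\to\infty}\ \sup_{x(0)\in\mathbb R^N}
\int_1^{T_*}\!\frac{\rmd T}{T\ln T_*}\int_0^S\frac{\rmd t}{S}\\
\times\mathbb P\{[t,t+T]\text{ is not $\epsilon$-good}\}=0 .
\label{main}
\end{multline}
{\it No relation between $N$ and $S$ is required.}

In the sense of Eq.~(\ref{good1}), the time-averaged outputs therefore solve
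\begin{equation}
m_i=F\left(h_i(m)-\frac{\alpha\beta\,q^{p-2}(\hat q-q)}{(p-2)!}\,m_i\right).
\label{tap}
\end{equation}
For $p=3$ the coefficient is $\alpha\beta q(\hat q-q)$, as found in Ref.~\cite{IS}. Equation (\ref{two}) then reproduces the two-cavity correction $\alpha U^2/2\beta$ of that work, with $U=\beta(\hat q-q)$. If the window averages converge to the thermal averages of a single state, Eq.~(\ref{tap}) holds for those thermal averages. If $x(0)$ is drawn from the Gibbs measure, the average over $t$ in Eq.~(\ref{main}) can be dropped.

In conclusion, we have proved the TAP equation and its stability condition for stochastic analog networks with $p$-body Hebbian interaction, $p\ge3$, at all positive temperatures and loads. One set of patterns serves for all initial states, and the observation time may be shorter or longer than the lifetime of any metastable state. The two parts of the Onsager term arise from the response formula (\ref{dyson}), and neither requires a Gaussian hypothesis.

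The choices $\psi=x$ and $\psi=x^2$ give $q=N^{-1}\sum_iF(y_i)^2$ and $U=N^{-1}\sum_iF'(y_i)$ up to small errors, while $\Gamma=\zeta''(q)U$. These are the SCSNA relations, with the actual distribution of the $y_i$ in place of a Gaussian one. When that distribution is the Gaussian of the SCSNA, Eq.~(\ref{good2}) becomes the de Almeida-Thouless condition \cite{AT,Alb}. An SCSNA solution that violates it cannot describe the long-time behavior of the network.

The theorem does not say when the $y_i$ are Gaussian, and so it does not determine the storage capacity. It gives no rate of convergence, it concerns most window lengths on a logarithmic scale and not all of them, and it does not include Ising neurons.

\end{document}
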